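\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hbar}{\overline{\mathbb{H}}{}^n}
\newcommand{\Mh}{M_{\mathrm{hyp}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Minimal volume Alexandrov spaces and the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Storm showed that a closed hyperbolic manifold of dimension at least three is the unique volume minimizer in its homotopy class among compact Alexandrov spaces of the same dimension with curvature at least $-1$. We give a short proof of both the inequality and its equality case. The new step produces an isometry from $\Hn$ to the universal cover using only triangle comparison and the positive definiteness of the Poisson kernel.
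\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the following theorem of Storm, which extends work of Besson, Courtois and Gallot \cite{BCG95} to singular spaces.

\begin{thm}\label{main}
Let $n\ge3$, and let $f:Z\to\Mh$ be a homotopy equivalence from a compact $n$-dimensional Alexandrov space of curvature $\ge-1$ to a closed oriented hyperbolic $n$-manifold. Then
\[
\Vol(Z)\ge\Vol(\Mh),
\]
and the two volumes agree exactly when $f$ is homotopic to an isometry.
\end{thm}

\noindent Let $X$ be the universal cover of $Z$, and let $h$ be the exponential growth rate of an orbit of $\pi_1(Z)$ in $X$. An easy count gives $h\le n-1$. The theorem then follows from Mostow rigidity for smooth hyperbolic manifolds and two propositions, both proved below.

\begin{prop}\label{rigid}
If $h=n-1$, then $X$ is isometric to $\Hn$.
\end{prop}

\begin{prop}\label{ineq}
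$h^n\Vol(Z)\ge(n-1)^n\Vol(\Mh)$.
\end{prop}

Storm proved the inequality in \cite{St1}, by constructing a natural map from Patterson--Sullivan measures and the Gromov boundary of $X$. He settled the equality case in \cite{St2}. There the natural map is $1$-Lipschitz and preserves volume, and it is shown to be an isometry by means of Reshetnyak's theorem on quasiregular maps, degree theory in \v{C}ech cohomology, and the Otsu--Shioya Riemannian structure. That last step can now be replaced by the Lipschitz-volume rigidity theorem of Li \cite{Li}. The same strategy is carried out for RCD spaces in \cite{CDN2}.

Proposition \ref{rigid} is also known. It is due to Ledrappier and Wang \cite{LW} for Riemannian manifolds (see also Liu \cite{Liu}), and to Jiang \cite{J} for Alexandrov spaces; the RCD version is in \cite{CDN1}. Nor do we claim novelty for combining it with the entropy inequality; compare \cite{CRX}. But this route has so far been a long one. Jiang's proof finds a function of constant Laplacian and then uses a Bochner formula on Alexandrov spaces, gradient flows, and a warped product splitting theorem.

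Our contribution is a one-page proof of Proposition \ref{rigid} that takes no derivatives on $X$. We form Patterson's measure \cite{P}, as do Ledrappier and Wang. However, we base it at a maximum point of the Poincar\'e series, and we place it on the boundary of the \emph{comparison} space $\Hn$. This yields a single inequality, \eqref{key} below. Used once, it shows that the measure is uniform. Used again, it shows that the exponential map is an isometry.

As a result the natural map is needed only for an inequality, and we never have to study its equality case on a singular space. It can therefore be defined by a convergent sum over an orbit. Our proof of Proposition \ref{ineq} is the barycenter argument of \cite{BCG95} in this form. Barycenters of measures inside $\Hn$ were used for such estimates in \cite{Sa,So}, and a $\log\cosh$ potential appears in \cite{JK}. The further results of \cite{St2}, on $1$-Lipschitz maps and on entropy rigidity under an arbitrary lower curvature bound, are neither used nor reproved here.

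\section{Preliminaries}

Throughout, $Z$, $\Mh$ and $f$ are as in Theorem \ref{main}, and $m=n-1$. Volume means $n$-dimensional Hausdorff measure. We allow $Z$ to have boundary. Since $f$ is injective on fundamental groups, small loops in $Z$ are null-homotopic, so the universal cover $X$ exists. With the lifted length metric it is a proper $n$-dimensional Alexandrov space of curvature $\ge-1$. The deck group $\Gamma$ acts on $X$ and, through $f_*$, on $\Hn$. Fix points $q\in X$ and $o\in\Hn$.

\subsection{Alexandrov spaces}

We use three basic facts, for which see \cite{BGP} and \cite[Ch.~10]{BBI}.

\begin{enumerate}
\item[(A)] (Toponogov comparison.) If two shortest paths leave $p\in X$ at angle $\alpha$, then their endpoints are no farther apart than those of two segments of the same lengths leaving a point of $\Hn$ at angle $\alpha$.
\item[(B)] For each $p\in X$ there is a map $\iota$ from the space of directions at $p$ to the unit sphere $S\subset T_o\Hn$ which does not decrease angles \cite[\S\S10.6, 10.8]{BBI}. It need not be continuous.
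\item[(C)] For each $L>1$, all of $Z$ except a set of volume zero is covered by open sets that are $L$-bilipschitz to open subsets of $\mathbb R^n$ \cite[\S\S9--10]{BGP}.
\end{enumerate}

\noindent The first two will be used only in the following familiar form.

\begin{lem}\label{exp}
For each $p\in X$ there are a closed set $A\subset\Hn$, star-shaped about $o$, and a $1$-Lipschitz surjection $E:A\to X$ such that $d(p,E(v))=d(o,v)$ for all $v\in A$.
\end{lem}

\begin{proof}
For every unit speed shortest path $c:[0,r]\to X$ leaving $p$, with initial direction $\xi$, put $E(\exp_o(t\,\iota(\xi)))=c(t)$ for $0\le t\le r$. By (A), (B) and the hyperbolic law of cosines, $E$ is well defined and $1$-Lipschitz. It is onto and its domain is star-shaped. Extend it continuously to the closure of its domain.
\end{proof}

\subsection{The Poincar\'e series}

For $s>0$ and $x\in X$ let
\[
u_s(x)=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma q)}.
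\]
This function is $\Gamma$-invariant and satisfies
\begin{equation}\label{harnack}
u_s(x)\le e^{s\,d(x,x')}u_s(x').
\end{equation}
In particular it is either infinite everywhere, or finite and continuous. The next lemma is classical; the submultiplicativity argument appears, for instance, in \cite[\S2]{LW}.

\begin{lem}\label{count}
The limit $h=\lim_{r\to\infty}\frac1r\log\#\{\gamma:d(q,\gamma q)\le r\}$ exists and is at most $m$. For $s>0$, the function $u_s$ is finite if and only if $s>h$.
\end{lem}

\begin{proof}
Let $D$ be the diameter of $Z$, and let $N(r)=\#\{\gamma:d(q,\gamma q)\le r+2D\}$. Suppose that $d(q,\gamma q)\le r+t+2D$. Some point is within $r+D$ of $q$ and within $t+D$ of $\gamma q$, and it is within $D$ of an orbit point $\alpha q$. Writing $\gamma=\alpha(\alpha^{-1}\gamma)$ shows that $N(r+t)\le N(r)N(t)$. By Fekete's lemma the limit $h$ exists, and $N(k)\ge e^{hk}$ for all integers $k\ge1$. The series $u_s(q)$ converges exactly when $\sum_kN(k)e^{-sk}$ does, which is when $s>h$.

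Now apply Lemma \ref{exp} at $q$ and choose a preimage of each orbit point. These preimages are uniformly separated in $\Hn$, and $N(r)$ of them lie within $r+2D$ of $o$. Comparing volumes in $\Hn$ gives $N(r)\le Ce^{mr}$, so $h\le m$.
\end{proof}

\subsection{Hyperbolic space}

Identify $S$ with the sphere at infinity, and let $\Hbar=\Hn\cup S$ be the compactification. For $v=\exp_o(r\xi)$ with $\xi\in S$, the function $b_v(z)=d(v,z)-d(o,z)$ extends continuously to $\Hbar$. For $\theta\in S$ one obtains the Poisson kernel
\[
P(v,\theta):=e^{-m\,b_v(\theta)}=\bigl(\cosh r-\langle\xi,\theta\rangle\sinh r\bigr)^{-m}.
\]
If $\sigma$ is the uniform probability measure on $S$, then
\begin{equation}\label{mass}
\int_S P(v,\theta)\,d\sigma(\theta)=1\qquad\text{for all }v\in\Hn.
\end{equation}

Let $g$ be the hyperbolic metric. Since $\Hess\cosh d(\cdot,z)=\cosh d(\cdot,z)\,g$, the smooth function $\rho=\log\cosh d(\cdot,z)$ satisfies
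\begin{equation}\label{hess}
|\nabla\rho|=\tanh d(\cdot,z)<1,\qquad \Hess\rho=g-d\rho\otimes d\rho>0.
\end{equation}

\subsection{A determinant inequality}

The following is from \cite[App.~B]{BCG95}. We include a proof for completeness.

\begin{lem}\label{det}
Let $H$ be a symmetric $n\times n$ matrix, $n\ge3$, with eigenvalues in $[0,1)$ and $\tr H\le1$. Then
\[
\frac{\det H}{\det(I-H)^2}\le\Bigl(\frac n{m^2}\Bigr)^n,
\]
with equality only for $H=I/n$.
\end{lem}

\begin{proof}
The left side is $\prod\lambda_i/(1-\lambda_i)^2$, which increases with each eigenvalue. So we may assume that all $\lambda_i>0$ and $\sum\lambda_i=1$. Fix the largest eigenvalue $\lambda_1$, and maximize over the others in $[0,\lambda_1]$, keeping their sum fixed. Two of them, $a$ and $b$, contribute the factor $ab/(c+ab)^2$, where $c=1-a-b$. For fixed $c$ this increases strictly with $ab$ as long as $ab\le c$. Since $((a+b)/2)^2\le\lambda_1\le c$, we must have $a=b$ at the maximum.

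It remains to consider the eigenvalues $(1-mt,t,\dots,t)$ with $0<t<1/m$. The product and its logarithmic derivative are then
\[
\frac{(1-mt)\,t^{m-2}}{m^2(1-t)^{2m}}\qquad\text{and}\qquad
\frac{(1-nt)(m-2+mt)}{t(1-t)(1-mt)}.
\]
As $m\ge2$, the only maximum is at $t=1/n$, where the value is $(n/m^2)^n$.
\end{proof}

\section{The Proof}

We begin with the rigidity statement.

\medskip
\noindent\textbf{Proposition \ref{rigid}.} \textit{If $h=n-1$, then $X$ is isometric to $\Hn$.}

\begin{proof}
Take $s_i\downarrow m$. By cocompactness, $u_{s_i}$ attains its maximum at a point $p_i$ of a fixed compact set, and we may assume that $p_i\to p$. By \eqref{harnack},
\begin{equation}\label{max}
\limsup_{i\to\infty}\frac{u_{s_i}(x)}{u_{s_i}(p)}\le1\qquad\text{for all }x\in X.
\end{equation}
Let $E:A\to X$ be given by Lemma \ref{exp} at $p$. We will show that $A=\Hn$ and that $E$ preserves distances.

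\smallskip
\emph{Step 1: the basic inequality.}
For each $\gamma$ choose $z_\gamma\in A$ with $E(z_\gamma)=\gamma q$. Since $d(o,z_\gamma)=d(p,\gamma q)$, the measures
\[
\nu_i=\frac1{u_{s_i}(p)}\sum_{\gamma}e^{-s_i\,d(o,z_\gamma)}\,\delta_{z_\gamma}
\]
have mass one. Pass to a subsequence converging weakly to a probability measure $\nu$ on $\Hbar$. By Lemma \ref{count} and monotone convergence, $u_{s_i}(p)\to\infty$. A bounded set contains $z_\gamma$ for only finitely many $\gamma$, so $\nu$ is supported on $S$.

Let $v,w\in A$ and put $\ell=d(E(v),E(w))$. Because $E$ is $1$-Lipschitz,
\[
d(E(v),\gamma q)\le\min\{d(v,z_\gamma),\ \ell+d(w,z_\gamma)\}.
\]
Exponentiating and summing over $\gamma$ gives
\[
\frac{u_{s_i}(E(v))}{u_{s_i}(p)}\ge\int\max\bigl\{e^{-s_ib_v},\ e^{-s_i(\ell+b_w)}\bigr\}\,d\nu_i.
\]
The integrands are continuous on $\Hbar$ and converge uniformly. Hence \eqref{max} yields
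\begin{equation}\label{key}
\int_S\max\bigl\{P(v,\theta),\ e^{-m\ell}P(w,\theta)\bigr\}\,d\nu(\theta)\le1.
\end{equation}

\smallskip
\emph{Step 2: $\nu=\sigma$ and $A=\Hn$.}
Each $\xi\in\supp\nu$ is a limit of points of $A$. As $A$ is closed and star-shaped, it contains the whole ray from $o$ to $\xi$. Consider the symmetric kernel on $S\times S$ given by
\[
K(\xi,\theta)=P(\exp_o\xi,\theta)=\bigl(\cosh1-\langle\xi,\theta\rangle\sinh1\bigr)^{-m}=\sum_{k\ge0}c_k\langle\xi,\theta\rangle^k.
\]
This binomial series converges uniformly, and every $c_k$ is positive. For $\xi\in\supp\nu$, taking $v=w=\exp_o\xi$ in \eqref{key} gives $\int K(\xi,\theta)\,d\nu(\theta)\le1$. Thus $\iint K\,d\nu\,d\nu\le1$. Put $\tau=\nu-\sigma$. As in Schoenberg's work on positive definite kernels \cite{Sch}, we write $\langle\xi,\theta\rangle^k=\langle\xi^{\otimes k},\theta^{\otimes k}\rangle$. Together with \eqref{mass} this gives
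\[
\sum_{k\ge0}c_k\Bigl|\int_S\theta^{\otimes k}\,d\tau(\theta)\Bigr|^2=\iint K\,d\tau\,d\tau=\iint K\,d\nu\,d\nu-1\le0.
\]
So $\tau$ annihilates every polynomial, and therefore $\nu=\sigma$. In particular $\supp\nu=S$. Hence $A$ contains every ray from $o$, that is, $A=\Hn$.

\smallskip
\emph{Step 3: $E$ is an isometry.}
Let $v\ne w$ be points of $\Hn$. By \eqref{mass}, the first entry of the maximum in \eqref{key} already has integral one. Both entries are continuous and $\sigma$ has full support, so $e^{-m\ell}P(w,\theta)\le P(v,\theta)$ for every $\theta\in S$. Equivalently,
\[
b_v(\theta)-b_w(\theta)\le\ell=d(E(v),E(w)).
\]
When $\theta$ is the endpoint of the ray from $v$ through $w$, the left side equals $d(v,w)$. Thus the $1$-Lipschitz surjection $E$ preserves distances.
\end{proof}

Next comes the volume estimate.

\medskip
\noindent\textbf{Proposition \ref{ineq}.} \textit{$h^n\Vol(Z)\ge(n-1)^n\Vol(\Mh)$.}

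\begin{proof}
Fix $s>h$. For $x\in X$ and $y\in\Hn$ put $a_\gamma(x)=e^{-s\,d(x,\gamma q)}$, $\rho_\gamma(y)=\log\cosh d(y,\gamma o)$, and
\[
B_x(y)=\sum_\gamma a_\gamma(x)\bigl(\rho_\gamma(y)-\rho_\gamma(o)\bigr).
\]

\smallskip
\emph{Step 1: the barycenter map.}
By \eqref{hess} and the finiteness of $u_s$, the function $B_x$ is $C^2$ with positive definite Hessian. Each ratio $(\rho_\gamma(y)-\rho_\gamma(o))/d(o,y)$ lies in $[-1,1]$ and tends to $1$ as $y\to\infty$. So $B_x(y)\to\infty$ by dominated convergence. Therefore $B_x$ has a unique critical point $F(x)$, characterized by
\begin{equation}\label{bar}
\sum_\gamma a_\gamma(x)\,\nabla\rho_\gamma(F(x))=0.
\end{equation}
This equation shows that $F:X\to\Hn$ is equivariant.

If $d(x,x')\le1$, then $|a_\gamma(x)-a_\gamma(x')|\le se^sa_\gamma(x)\,d(x,x')$. Comparing with \eqref{bar} at $x'$, we get $|\nabla B_x(F(x'))|\le se^su_s(x)\,d(x,x')$. On the unit ball about $F(x)$, the term $\gamma=1$ alone gives $\Hess B_x\ge c(x)g$, where
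\[
c(x)=a_1(x)\cosh^{-2}\bigl(1+d(o,F(x))\bigr).
\]
Integrating the Hessian along the segment from $F(x)$ to $F(x')$ yields
\[
c(x)\min\{1,d(F(x),F(x'))\}\le se^su_s(x)\,d(x,x').
\]
So $F$ is continuous. Then $c$ is continuous too, and the same bound shows that $F$ is locally Lipschitz.

The geodesic homotopy from $F$ to the equivariant lift of $f$ is equivariant. Hence $F$ descends to a Lipschitz map $\bar F:Z\to\Mh$ homotopic to $f$. This map is onto, because $f$ induces an isomorphism onto $H_n(\Mh)=\mathbb Z$, while $H_n(\Mh\setminus\{\text{point}\})=0$.

\smallskip
\emph{Step 2: the Jacobian.}
Fix $L>1$. Take an evenly covered chart as in (C), lift it to $X$, and regard it as an open subset of $\mathbb R^n$. By Rademacher's theorem, $F$ and all the functions $d(\cdot,\gamma q)$ are differentiable at almost every point $x$ of the chart. At such a point let $\zeta_\gamma$ be the Euclidean gradient of $d(\cdot,\gamma q)$, so that $|\zeta_\gamma|\le L$. Let $\eta_\gamma=\nabla\rho_\gamma(F(x))$, written in an orthonormal basis. With the weights $w_\gamma=a_\gamma(x)/u_s(x)$, set
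\[
H=\sum w_\gamma\,\eta_\gamma\eta_\gamma^{T},\qquad H'=\sum w_\gamma\,\zeta_\gamma\zeta_\gamma^{T}.
\]
These matrices are positive semidefinite, with $\tr H<1$ and $\tr H'\le L^2$.

In a local frame, the difference quotients at $x$ of the $\gamma$th term of \eqref{bar} are bounded by $Ca_\gamma(x)$, with $C$ independent of $\gamma$. So we may differentiate \eqref{bar} term by term. Using \eqref{hess}, we find
\begin{equation}\label{dF}
(I-H)\,dF_x=s\sum w_\gamma\,\eta_\gamma\zeta_\gamma^{T}.
\end{equation}
By the Cauchy--Binet formula and the Cauchy--Schwarz inequality, the last sum has squared determinant at most $\det H\det H'$. The arithmetic-geometric mean inequality gives $\det H'\le(L^2/n)^n$. So by Lemma \ref{det},
\[
(\det dF_x)^2\le s^{2n}\det H'\,\frac{\det H}{\det(I-H)^2}\le\Bigl(\frac{sL}m\Bigr)^{2n}.
\]

The chart distorts volume by a factor of at most $L^n$. The Euclidean area formula therefore gives $\Vol(\bar F(W))\le(sL^2/m)^n\Vol(W)$ for each Borel set $W\subset Z$ contained in such a chart. By (C), $Z$ is a disjoint union of countably many such sets and a null set, whose Lipschitz image is null. Since $\bar F$ is onto,
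\[
\Vol(\Mh)\le(sL^2/m)^n\Vol(Z).
\]
Let $L\downarrow1$ and $s\downarrow h$.
\end{proof}

The two propositions combine to give the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{ineq} and Lemma \ref{count} give
\[
\Vol(\Mh)\le(h/m)^n\Vol(Z)\le\Vol(Z).
\]
If the volumes agree, then $h=m$. By Proposition \ref{rigid}, $Z=X/\Gamma$ is then a closed hyperbolic manifold. Mostow's theorem \cite{M} states that a homotopy equivalence between closed hyperbolic manifolds of dimension at least three is homotopic to an isometry, and we apply it to $f$. Conversely, isometric spaces have equal volume.
\end{proof}

\begin{rmk}
The appeal to Mostow's theorem involves only smooth manifolds, and it costs little beyond the computation already made. We recall the argument of \cite{BCG96}. When $X=\Hn$, the lift of $f$ is a quasi-isometry, so it extends to an equivariant homeomorphism $\varphi$ of $S$. In the proof of Proposition \ref{ineq}, use instead
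\[
B_x(y)=\int_SP(x,\theta)\,b_y(\varphi(\theta))\,d\sigma(\theta).
\]
Busemann functions satisfy the Hessian identity in \eqref{hess}. Since $\varphi_*\sigma$ has no atoms, $B_x$ is again proper with positive definite Hessian. The resulting map $F$ is smooth, and the computation with $s=m$ and $L=1$ gives $|\det dF|\le1$. Equal volumes force equality everywhere, so $H=H'=I/n$. Then \eqref{dF} and Cauchy--Schwarz give $\|dF\|\le1$. Thus $\bar F$ is a local isometry homotopic to $f$, and hence an isometry.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BCG95} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{BCG96} G.~Besson, G.~Courtois and S.~Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 623--649.

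\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem{CRX} L.~Chen, X.~Rong and S.~Xu, \emph{Quantitative volume space form rigidity under lower Ricci curvature bound I}, J. Differential Geom. \textbf{113} (2019), 227--272.

\bibitem{CDN1} C.~Connell, X.~Dai, J.~N\'u\~nez-Zimbr\'on, R.~Perales, P.~Su\'arez-Serrato and G.~Wei, \emph{Maximal volume entropy rigidity for $\mathsf{RCD}^*(-(N-1),N)$ spaces}, arXiv:1809.06909.

\bibitem{CDN2} C.~Connell, X.~Dai, J.~N\'u\~nez-Zimbr\'on, R.~Perales, P.~Su\'arez-Serrato and G.~Wei, \emph{Volume entropy and rigidity for RCD-spaces}, arXiv:2411.04327.

\bibitem{JK} V.~Ja\'cimovi\'c and D.~Kalaj, \emph{Conformal and holomorphic barycenters in hyperbolic balls}, arXiv:2410.02257.

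\bibitem{J} Y.~Jiang, \emph{Maximal bottom of spectrum or volume entropy rigidity in Alexandrov geometry}, arXiv:1702.04461.

\bibitem{LW} F.~Ledrappier and X.~Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. \textbf{85} (2010), 461--477.

\bibitem{Li} N.~Li, \emph{Lipschitz-volume rigidity in Alexandrov geometry}, Adv. Math. \textbf{275} (2015), 114--146.

\bibitem{Liu} G.~Liu, \emph{A short proof to the rigidity of volume entropy}, arXiv:1102.2019.

\bibitem{M} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Stud. 78, Princeton Univ. Press, 1973.

\bibitem{P} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{Sa} A.~Sambusetti, \emph{Minimal entropy and simplicial volume}, Manuscripta Math. \textbf{99} (1999), 541--560.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

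\bibitem{So} A.~Song, \emph{Spherical volume and spherical Plateau problem}, arXiv:2202.10636.

\bibitem{St1} P.~A.~Storm, \emph{The barycenter method on singular spaces}, arXiv:math/0301087.

\bibitem{St2} P.~A.~Storm, \emph{Rigidity of minimal volume Alexandrov spaces}, arXiv:math/0504473.

\end{thebibliography}

\end{document}
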